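# Wavefunctions of a billiard with weak surface disorder: Complete Delocalization and Vanishing Fluctuations in 2D

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $L\times L$ tight-binding cluster whose boundary levels are drawn at random from an interval of width $W$, with $W$ decreasing as a small power of $L$. We prove that every eigenstate away from the center and edges of the band is completely delocalized. All but a vanishing fraction of the states have participation ratio asymptotic to $L^2/3$. The relative standard deviation of the participation ratio therefore tends to zero, although it exceeds its value in the Gaussian Orthogonal Ensemble by a power of $L$.

---

An electron in a clean quantum dot is scattered only at the walls, and a basic question is how closely its wavefunctions resemble eigenvectors of the Gaussian Orthogonal Ensemble (GOE). Cuevas, Louis and Vergés [1] examined this question in a square cluster with random boundary levels. Their numerical results for $W=2$ showed a mean participation ratio $P$ near $L^2/3$ and no multifractality. The relative standard deviation $\sigma/P$ extrapolated to $0.074$, against $1.64/L$ for the GOE. Later studies of such billiards were numerical [2] or relied on the ballistic $\sigma$-model [3], which predicts the random-matrix value for the mean inverse participation ratio. The closest rigorous work concerns disorder that fills the sample [4,5]. In particular, Yang and Yin [5] proved complete delocalization and GOE level statistics on tori of dimension $d\ge3$, for disorder strength between $L^{-1/2+\epsilon}$ and $L^{-\epsilon}$. Those results do not cover a two-dimensional cluster with a clean interior and only $O(L)$ random parameters.

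This Letter determines the limiting participation ratio of the billiard of Ref. [1] at polynomially weak disorder. On $\Lambda=\{1,\dots,L\}^2$, with boundary $\partial$, the Hamiltonian is
$$H=H_0+V. \tag{1}$$
Here $H_0$ has hopping $-1$ between nearest neighbors, and $V$ is diagonal and supported on $\partial$, with independent entries uniform in $[-W/2,W/2]$. Let $\psi_\alpha$ be real orthonormal eigenstates with energies $E_\alpha$, and put $P_\alpha=(\sum_x\psi_\alpha(x)^4)^{-1}$. Let $P$ and $\sigma$ be the mean and standard deviation of all $L^2$ numbers $P_\alpha$. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability smaller than every power of $1/L$.

**Theorem.** *There is an absolute constant $\delta_0>0$ with the following property. Fix $0<\delta\le\delta_0$, $\epsilon>0$ and a compact set $I\subset(-4,4)\setminus\{0\}$, and let $L^{-\delta_0}\le W\le L^{-\delta}$. As $L\to\infty$:*

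*(a) W.o.p., every state with $E_\alpha\in I$ satisfies $\max_x|\psi_\alpha(x)|\le L^{-1+\epsilon}$.*

*(b) $\mathbb E\sum_{E_\alpha\in I}(L^2/P_\alpha-3)^2\le CL^2W^{1/40}$.*

*(c) $P/L^2\to1/3$ and $\sigma/P\to0$ in probability, while $\sigma/P\ge L^{-1/2-\epsilon}$ with probability tending to one.*

Part (a) gives generalized dimensions $D(q)=2$ for all $q>0$, state by state. The range of $W$ satisfies the criterion $W\sqrt L\gg1$ for chaos given in Ref. [1]. **The theorem does not cover fixed $W$**, so it does not by itself rule out the extrapolation made there for $W=2$.

Heuristically, a wave forgets its direction after about $W^{-2}$ reflections, long before the $L$ reflections needed to resolve individual levels. To exploit this, we replace the random levels by an absorbing self-energy and restore them one at a time. Trading absorption for randomness is the idea of the resolvent flows of Ref. [6]. The quantities that control our flow, namely fourth moments of rows of the resolvent and the matrices $|G_{uv}|^2$ and $G_{uv}^2$, are used in Ref. [5], which builds on Ref. [4] and on 2026 preprints of OpenAI. Averages of four eigenvector entries also enter the universality proof of Ref. [5]. The additions here are the estimates for a weakly absorbing square, the site-by-site flow on its boundary, and a Lyapunov function for the spatial fourth cumulant.

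We write $X\lesssim Y$ for $X\le CY$, and $X\prec Y$ for $X\le(\log L)^CY$. Constants may depend on $I$, $\delta$ and the exponent $\gamma$ below, and $\delta_0$ is taken small whenever powers of $W$ and $L$ are compared. The symbol $\circ$ denotes the entrywise product. Put $V_u=\lambda\xi_u$ with $\lambda^2=W^2/12$. We use only that the $\xi_u$ are independent, bounded, symmetric and of unit variance.

With $\ell=L+1$, the clean states and energies are
$$\phi_k(x)=\tfrac2\ell\sin k_1x_1\,\sin k_2x_2,\qquad e_k=-2\cos k_1-2\cos k_2,\qquad k\in\tfrac\pi\ell\{1,\dots,L\}^2 .$$
For $E\in I$, the surface Green function of the half plane is
$$m=\int_{[-\pi,\pi]^2}\frac{2\sin^2k_2}{e_k-E-i0}\,\frac{d^2k}{(2\pi)^2},\qquad m_2=\operatorname{Im}m\ge c .$$

Fix $0<\gamma\le1/250$ and set
$$\epsilon_0=\gamma/100,\quad K=\lambda^{-1/10},\quad\omega_*=\lambda^{1/25},\quad\eta=L^{-2},\quad z=E+i\eta .$$
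Two sites are *near* if their distance is at most $K$. Let $C_0$ consist of the boundary sites not near a corner, and fix any $A\subset C_0$ with $\lceil\lambda^{-2-\gamma}\rceil$ sites. Remove the sites of $C_0$ in a uniformly random order, independent of $V$, and let $C_j$ be the set left after $j$ steps. Define
$$G_j=\big(H_0+V1_{\partial\setminus C_j}-\lambda^2m(1_{C_j}+1_A)-z\big)^{-1}. \tag{2}$$
The absorption on $A$ is artificial and is kept to the end.

The *channels* form the disjoint union $O_j=C_j\sqcup A$, in which a site may count twice. Put $n_j=|O_j|$ and $N_j=\lambda^2n_j$. We often drop the index $j$, and write
$$g_u=\lambda G\delta_u,\qquad\Gamma=\lambda G|_{O\times O},\qquad S=\Gamma\circ\bar\Gamma .$$
Let $\chi_u=1$ on horizontal walls and $\chi_u=-1$ on vertical ones. The matrix $G$ is symmetric and obeys the Ward identity
$$\rho:=\frac{\operatorname{Im}G}{m_2}=\sum_{u\in O}g_ug_u^*+\frac\eta{m_2}GG^* . \tag{3}$$
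In particular,
$$\|\Gamma\|\lesssim\lambda^{-1},\qquad\lambda^2\sum_{u\in O}|G_{xu}|^2=\rho_{xx}-\frac\eta{m_2}\|G\delta_x\|^2 . \tag{4}$$

We begin with the square in which almost all boundary levels are still absorbing.

**Lemma 1.** *For every $V$ the entries of $G_0$ are $O(1)$, and $|G_0(x,y)|\le\omega_*$ unless $x,y$ are near. The diagonal is within $\omega_*$ of $m$ on $C_0$, and within $\omega_*$ of a constant at sites not near $\partial$. For a deterministic $\mu\in[0,1-c]$,*
$$\big\|S_0-(\mathbf1\mathbf1^T+\mu\chi\chi^T)/n_0\big\|+\|\Gamma_0\circ\Gamma_0\|\le\omega_* .$$

*Proof.* Let $B$ be the sum of the projections onto the four walls. Its diagonal in the basis $\phi_k$ is $\beta_k=\beta^h_k+\beta_k^v$, with $\beta^h_k=\frac4\ell\sin^2k_2$ and $\beta_k^v=\frac4\ell\sin^2k_1$. We first study
$$M=\sum_kM_k\phi_k\phi_k^T,\qquad M_k=(e_k-z-\lambda^2m\beta_k)^{-1}.$$
Since $\beta_k\asymp1/L$ around the curve $e_k=E$, we have $|M_k|\lesssim(|e_k-E|+\lambda^2/L)^{-1}$.

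The case $E>0$ follows by reflecting $k$, so let $b=-E/2>0$. The curve is $k_2=\pm\kappa(k_1)$, where
$$\cos\kappa(x)=b-\cos x,\qquad\kappa'=-\frac{\sin x}{\sin\kappa},\qquad\kappa''=-\frac{b(1-\cos x\cos\kappa)}{\sin^3\kappa}\le-c . \tag{5}$$
Where there is no real solution, put $\kappa=0$. Then $|e_k-E|\gtrsim|k_2-\kappa|\sin k_2$. Hence, for fixed $k_1$,
$$\frac1\ell\sum_{k_2}{}'\frac{\sin^2k_2}{|e_k-E|}\lesssim\log L, \tag{6}$$
where the prime omits the $k_2$ closest to $\kappa$. Therefore $f(k_1)=\ell^{-1}\sum_{k_2}\sin^2k_2\,|M_k|\lesssim\lambda^{-2}$.

*Entries of $M$.* For the moment, allow $z=E+is$ with $0\le s\le1$, or $|z-E|\le c\lambda^2/L$. For smooth periodic $\zeta$, let $\mathcal I_\zeta(r)=\int\zeta M_ke^{ik\cdot r}d^2k/(2\pi)^2$. The part of this integral away from the curve decays rapidly in $r$. Around the curve, write
$$M_k=i\int_0^\infty e^{-it(e_k-E)}\,e^{it(z-E+\lambda^2m\beta_k)}\,dt .$$
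The last factor and its derivatives in $k$ and $\log t$ are $O(e^{-c\lambda^2t/L})$. Unless $t\asymp|r|$, integration by parts in $k$ gives rapid decay. For $t\asymp|r|$, stationary phase in $(t,k)$ applies [7], and it is nondegenerate because the curvature does not vanish. Thus
$$|\mathcal I_\zeta(r)|\lesssim(1+|r|)^{-1/2}e^{-c\lambda^2|r|/L}+(1+|r|)^{-3}.$$

In the Poisson summation formula, images at distance at least $\ell$ therefore contribute $O(\lambda^{-3}L^{-1/2})$. The method of images gives
$$|M(x,y)|\lesssim(1+|x-y|)^{-1/2}+L^{-1/3}.$$
It also gives the two assertions about the diagonal for $M$, with error $O(K^{-1/2})$. For $|z-E|\le c\lambda^2/L$ and $\zeta$ equal to one factor $\sin^2k_a$ or a product of two,
$$\ell^{-2}\sum_k\zeta M_k=\int\frac{\zeta}{e_k-E-i0}\frac{d^2k}{(2\pi)^2}+O(L^{-1/3}). \tag{7}$$
The omitted lines $k_a\in\{0,\pi\}$ contribute $O(\lambda^{-2}/L)$ here.

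Taking $\zeta=1$ and $z=E+is$ shows that $O(sL^2)$ points $k$ have $|e_k-E|\le s$, for $s\ge\lambda^2/L$. Returning to $z=E+i\eta$, we obtain $\ell^{-2}\sum_k|M_k|\prec1$. In particular the average of $f$ is $\prec1$.

*An autocorrelation bound.* Regard $f$ as an even function on $\frac\pi\ell\mathbb Z$ modulo $2\pi$. We claim that, for every nonzero shift $h=\pi p/\ell$ with $|p|\le\ell$,
$$\ell^{-1}\sum_xf(x)f(x+h)\prec\lambda^{-3/2}. \tag{8}$$
Put $\theta(x)=\ell\kappa(x)/\pi$. By (6), $f(x)\ge\lambda^{-3/2}$ forces $\sin\kappa(x)\gtrsim\lambda^{1/4}$, which defines an interval $U$. It also forces $\theta(x)$ to lie within $s=C\lambda^{3/2}$ of an integer. It suffices to show that $O(\lambda^{5/2}\ell)$ lattice points $x$ satisfy these conditions at both $x$ and $x+h$.

We majorize each condition on $\theta$ by a Fejér polynomial of degree $O(1/s)$ with coefficients $O(s)$. We also use van der Corput's bound [8]: if $|\varphi''|\ge\varrho$ on an interval and $\varphi'$ varies there by at most $v$, then $|\sum_te^{2\pi i\varphi(t)}|\lesssim(v+1)(\varrho^{-1/2}+1)$, the sum running over integers.

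Suppose first that $|p|\le L^{1/4}$. By (5), $\theta(x+h)-\theta(x)$ is monotone, has size $O(|p|\lambda^{-1/4})$, and changes by at least $c|p|/\ell$ per lattice step. It is thus within $2s$ of an integer only on $O(|p|\lambda^{-1/4})$ intervals of $O(s\ell/|p|)$ points each. On each of these, $\theta(x)$ is within $s$ of an integer at $O(s^2\ell/|p|+\lambda^{-C}L^{1/2})$ points. The total is $O(\lambda^{11/4}\ell)$.

Suppose now that $|p|>L^{1/4}$. The constant Fejér term gives $O(s^2\ell)$. The other terms are exponential sums over $U\cap(U-h)$ with phase $n\theta(x)+n'\theta(x+h)$, where $|n|,|n'|\lesssim1/s$. By symmetry assume $|n|\ge|n'|$ and $n\ne0$. Write $(\kappa'')^2=\mathcal A/\mathcal B$, with
$$\mathcal A=b^2\big(1-\cos x\,(b-\cos x)\big)^2,\qquad\mathcal B=\big(1-(b-\cos x)^2\big)^3,$$
and consider
$$\mathcal P(x)=n^2\mathcal A(x)\mathcal B(x+h)-n'^2\mathcal A(x+h)\mathcal B(x).$$
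At the imaginary point $x_0$ with $\cos x_0=b+1$, the function $\mathcal B$ has a triple zero and $\mathcal A\ne0$. No nontrivial real shift of $x_0$ is a zero of $\mathcal B$. Hence one of $\mathcal P,\mathcal P',\mathcal P''$ has modulus $\gtrsim|h|$ at $x_0$. As $\mathcal P$ is a trigonometric polynomial of degree at most 10, it follows that $\max_{\mathbb R}|\mathcal P|\gtrsim|h|$.

For such polynomials, $\{|\mathcal P|\le t\max|\mathcal P|\}$ has measure $O(t^{1/20})$ [9]. Take $t=L^{-1/8}$. Outside $O(1)$ intervals of total length $O(L^{-1/160})$, we get
$$|n\kappa''(x)+n'\kappa''(x+h)|\gtrsim\lambda^C|\mathcal P(x)|\gtrsim\lambda^CL^{-7/8}.$$
Each exponential sum is therefore $O(L^{1-1/160}+\lambda^{-C}L^{15/16})$. This proves (8).

*Operator norms for $M$.* For real diagonal $a$, define
$$\|a\|_*^2=\lambda^2\sum_{k,k'}|\langle\phi_k,a\phi_{k'}\rangle|^2|M_k||M_{k'}| .$$
The bilinear forms of $\lambda^2M\circ\bar M$ and $\lambda^2M\circ M$ are bounded by $\|a\|_*\|a'\|_*$. For $a$ on the bottom wall, put $\hat a(h)=\sum_xa_x\cos hx$. Then $\sum_h\hat a(h)^2=\ell\|a\|_2^2$ and
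$$\langle\phi_k,a\phi_{k'}\rangle=2\ell^{-2}\sin k_2\sin k_2'\,\big[\hat a(k_1-k_1')-\hat a(k_1+k_1')\big].$$
Consequently $\|a\|_*\prec\|a\|_2$. If $a$ has mean zero, (8) improves this to $\|a\|_*\prec\lambda^{1/4}\|a\|_2$. The same holds on every wall.

It remains to evaluate the forms on the normalized indicators of two walls. By (6), terms with $k\neq k'$ contribute $\prec\lambda^2$. The remaining terms give
$$\frac{\lambda^2}{4L}\sum_k\beta_k^a\beta_k^{a'}|M_k|^2\quad\text{and}\quad\frac{\lambda^2}{4L}\sum_k\beta_k^a\beta_k^{a'}M_k^2,\qquad a,a'\in\{h,v\}.$$
The second expression is $O(L^{-1/3})$, by Cauchy's estimate for the $z$-derivative of (7).

The first takes a value $\alpha_\parallel$ for equal or opposite walls, and a value $\alpha_\perp\le\alpha_\parallel$ for adjacent walls. Use $\operatorname{Im}M_k=(\eta+\lambda^2m_2\beta_k)|M_k|^2$ in (7). This gives $2(\alpha_\parallel+\alpha_\perp)=1+O(L^{-1/3})$ and $\alpha_\perp\ge c$. The last assertion of the lemma thus holds for $M$, with $\mu=2(\alpha_\parallel-\alpha_\perp)$ and error $\prec\lambda^{1/4}$. Deleting the corner sites and duplicating $A$ preserves this bound.

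*From $M$ to $G_0$.* We have $G_0^{-1}=M^{-1}+X_1+X_2$. Here $X_1$ is the off-diagonal part of $-\lambda^2mB$ in the basis $\phi_k$. The diagonal matrix $X_2$ is $O(\lambda)$ on boundary sites near the corners, $O(\lambda^2)$ on $A$, and zero elsewhere.

The horizontal walls couple only modes with equal $k_1$, and the vertical walls only modes with equal $k_2$. Applying (6) to each block gives
$$\big\||M|^{1/2}X_1|M|^{1/2}\big\|\prec\lambda,\qquad\big\|B^{1/2}|M|^{1/2}\big\|\lesssim\lambda^{-1},\qquad\big\||M|^{1/2}\delta_x\big\|\prec1 .$$
By the Neumann series, $M'=(M^{-1}+X_1)^{-1}$ differs from $M$ by $\prec\lambda$, both entrywise and in the row norm $\max_x\lambda\|B^{1/2}(\cdot)\delta_x\|$. The entry bounds then give $\max_x\sum_u|M'(x,u)X_2(u)|\prec\lambda K$. So $G_0=(1+M'X_2)^{-1}M'$ differs from $M$ by $\prec\lambda K$ in both senses.

Finally we use the inequality [10]
$$\|X\circ Y\|\le\max_u\|X_{u\cdot}\|_2\,\max_v\|Y_{\cdot v}\|_2, \tag{9}$$
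which transfers the operator bounds to $G_0$. ∎

We now restore the disorder. Define
$$\alpha_j=\frac{\mu}{(1-\mu)n_0+\mu n_j},\qquad S^{\rm cl}_j=\frac{\mathbf1\mathbf1^T}{n_j}+\alpha_j\chi\chi^T,\qquad Z_j=S_j-S_j^{\rm cl},$$
and the increasing scales $\omega_j=N_j^{-1/2}+\omega_*$ and $\vartheta_j=\lambda^{-\epsilon_0}\omega_j$. Note that $\alpha_j\lesssim1/n_0$ and $\vartheta_j\le2\lambda^{49\epsilon_0}$.

**Lemma 2.** *W.o.p., for all $j$,*
$$\max_{x,y}|G_j(x,y)-G_0(x,y)|\le\vartheta_j,\qquad\|Z_j\|+\|\Gamma_j\circ\Gamma_j\|\prec\vartheta_j .$$

*Proof.* Stop the process when the first bound fails or when $\|Z\|+\|\Gamma\circ\Gamma\|>\lambda^{3\epsilon_0}$. We show that w.o.p. stronger bounds hold up to and including the stopping step.

Before stopping, all entries of $G$ are $O(1)$, and they are $O(\vartheta)$ for sites that are not near. Each site is near $O(K)$ channels. By (4), the row sums of $S$ are $1+O(\vartheta)$.

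Removing $w$ changes the resolvent by
$$\Delta G_{xy}=-\lambda\tau G_{xw}G_{wy},\qquad\tau=\frac{\xi_w+\lambda m}{1+\lambda(\xi_w+\lambda m)G_{ww}} . \tag{10}$$
With $d_w=G_{ww}-m=O(\vartheta)$, averaging over $\xi_w$ gives
$$\mathbb E\tau=-\lambda d_w+O(\lambda^2),\qquad\mathbb E\tau^2,\ \mathbb E|\tau|^2=1+O(\lambda),\qquad\mathbb E\tau^3,\ \mathbb E\tau|\tau|^2=O(\lambda). \tag{11}$$
For a quantity $F$, let $\mathcal LF=\sum_{w\in C}\mathbb E\,\Delta F$. Its conditional mean increment is $\mathcal LF/|C|$, and $\sum_j|C_j|^{-1}\lesssim\log L$.

We use Freedman's inequality [11]. Consider a martingale of $D\times D$ matrices whose increments have norm at most $r$. The probability that its norm exceeds $t$, while both predictable variations have norm at most $v$, is at most $2D\exp[-t^2/(2v+2rt/3)]$. Thus w.o.p. its norm is $\prec\sqrt v+r$.

*Fourth moments.* Fix $x$. For $u\in O$ let $y_u=G_{xu}$, $s_u=|y_u|^2$ and $v_u=s_u\bar y_u$, and put $q=\lambda^2\|s\|_2^2$. From (4),
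$$\|s\|_1\lesssim\lambda^{-2},\qquad\|s\|_2\lesssim\vartheta/\lambda,\qquad\|v\|_2\lesssim\vartheta^2/\lambda .$$
Deleting a channel only lowers $q$. Expanding the fourth power therefore gives
$$\Delta q\le I_w:=\lambda^2\Big[-4\operatorname{Re}\big(\tau y_w(\Gamma v)_w\big)+Cs_w(Ss)_w+Cs_w^2\sum_u|\Gamma_{uw}|^4\Big].$$
Using $S=S^{\rm cl}+Z$ in the second term, we find
$$\sum_w\mathbb EI_w\lesssim\vartheta^3+N^{-1}+\lambda^{3\epsilon_0}\vartheta^2+\lambda^2\vartheta^4\lesssim\omega^2 .$$
Moreover $|I_w|\lesssim\lambda$. Separating the $w$ near $x$ from the others gives $\sum_w\mathbb EI_w^2\lesssim K\lambda^2+\vartheta^6$. Since $q_0\lesssim\omega_*^2$, Freedman's inequality yields $q_j\prec\omega_j^2$ for all $x$ and $j$.

*Entries.* The jumps in (10) are $O(\lambda)$, and their squares sum over $w$ to $O(\max_xq)$. The martingale part of each entry is therefore $\prec\omega_j$. For $u\in C_j$, (11) gives
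$$d_j(u)=\sum_{i<j}\frac1{|C_i|}\sum_{w\in C_i}(\Gamma_i)_{uw}^2\,d_i(w)+\text{a term}\prec\omega_j .$$
Choose a fixed $p\ge2$ with $L^{1/p}\le\lambda^{-\epsilon_0/2}$. The absolute row sums of $\Gamma\circ\Gamma$ are bounded, so interpolation bounds its norm on $\ell^p$ by $C\lambda^{6\epsilon_0/p}=o(1/\log L)$. Hence $\|d_j\|_\infty\le\|d_j\|_p\prec\lambda^{-\epsilon_0/2}\omega_j$.

By (4) and (11), $|\mathcal LG_{xy}|\lesssim\|d\|_\infty+\lambda$. Thus $|G_j-G_0|\prec\lambda^{-\epsilon_0/2}\omega_j$ entrywise, which improves the first stopping condition.

*Operator norms.* Let $D_w$ be the diagonal matrix formed from the column $\Gamma_{\cdot w}$. Before the channel $w$ is deleted,
$$\Delta S=-2\operatorname{Re}(\tau D_w\bar\Gamma D_w)+|\tau|^2S_{\cdot w}S_{w\cdot},$$
with the real part taken entrywise. We sum these increments on $O_i\times O_i$ for $i<j$, and then restrict to $O_j$.

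The first term contributes $\bar\Gamma\circ(\Gamma\operatorname{diag}(1_C\mathbb E\tau)\Gamma)$ and its conjugate to the drift. By (9) this has norm $O(\vartheta)$. The second contributes $S1_CS+O(\lambda)$.

All jumps have norm $O(\lambda)$. To bound the variation, fix a vector $a$ and put $Y=\bar\Gamma\operatorname{diag}(a)\Gamma$. Then
$$\sum_w\|D_w\bar\Gamma D_wa\|^2\le\sum_{u,w}|\Gamma_{uw}|^2|Y_{uw}|^2\lesssim(\vartheta^2+\lambda^2K)\|a\|^2 .$$
For pairs that are not near we used $\|Y\|_{\rm HS}\lesssim\|a\|/\lambda$. For near pairs we used $|Y_{uw}|^2\le(S|a|)_u(S|a|)_w$. The terms $S_{\cdot w}S_{w\cdot}$ add $O(\lambda^2)$ to the variation. Therefore, on $O_j$,
$$S_j=S_0+\sum_{i<j}|C_i|^{-1}S_i1_{C_i}S_i+\text{a term of norm}\prec\vartheta_j . \tag{12}$$
The same calculation gives (12) with $\Gamma\circ\Gamma$ in place of $S$. Since $\|\Gamma\circ\Gamma\|\le\lambda^{3\epsilon_0}$ before stopping, it follows that $\|\Gamma_j\circ\Gamma_j\|\prec\vartheta_j$.

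The matrix $S^{\rm cl}$ also obeys (12). Indeed, $n_j$ and $1/\alpha_j$ decrease by one at each step (unless $\alpha_j\equiv0$), and $|\chi\cdot1_C|\prec|C|^{1/2}$ by Hoeffding's bound for sampling without replacement [12].

The row sums of $S$ give $\|Z\mathbf1\|\prec\vartheta\sqrt n$. Writing $1_C=\mathbf1-1_A$ when this is advantageous, we get
$$|C|^{-1}\|S^{\rm cl}1_CZ\|\le a_j\|Z\|+|C|^{-1}\|Z\mathbf1\|/\sqrt n,$$
where
$$a_j=|C|^{-1}\Big(\sqrt{\min(|C|,|A|)/n}+\alpha_j\sqrt{n|C|}\Big).$$
These coefficients satisfy $\sum_ja_j=O(1)$. Subtracting the two versions of (12) and applying Gronwall's inequality gives $\|Z_j\|\prec\vartheta_j$. This improves the second stopping condition. ∎

Part (a) follows from the last step of the flow, where $G=(H-\lambda^2m1_A-z)^{-1}$. Let $Q_E$ be the spectral projection of $H$ onto $[E-\eta,E+\eta]$, and let $\varphi$ be a real unit vector in its range. From $\varphi=G[(H-z)\varphi-\lambda^2m1_A\varphi]$ and (3), every real $v$ satisfies
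$$\langle v,\varphi\rangle^2\lesssim\big(\eta+\lambda^2\|1_A\varphi\|^2\big)\langle v,\rho v\rangle . \tag{13}$$

To bound the weight of $\varphi$ on the walls, let $R_0=(H_0-E-i/L)^{-1}$. By (6), $\|B^{1/2}|R_0|^{1/2}\|^2\lesssim\log L$. The identity $\varphi=R_0[(H-E-i/L)\varphi-V\varphi]$ then gives
$$\|B^{1/2}\varphi\|\lesssim(\log L/L)^{1/2}+\lambda\log L\,\|B^{1/2}\varphi\| ,$$
so $\|B^{1/2}\varphi\|^2\prec1/L$.

Apply Lemma 2 to $\gtrsim L/|A|$ disjoint choices of $A$. For each $\varphi$, one of them has $\|1_A\varphi\|^2\prec|A|/L^2$. Taking $v=\delta_x$ in (13), we obtain w.o.p.
$$\|\varphi\|_\infty^2\prec\lambda^{-\gamma}L^{-2}. \tag{14}$$
Since $O(L^2)$ windows cover $I$ and $\gamma$ is arbitrarily small, this proves (a). Inserting (14) back into (13), with $A$ fixed, gives w.o.p. the matrix inequality
$$L^2Q_E\le(\log L)^C\lambda^{-2\gamma}\rho . \tag{15}$$

To obtain the value of the participation ratio we follow the spatial fourth cumulant. With $\langle f\rangle=L^{-2}\sum_xf(x)$, define the real symmetric tensor
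$$\mathcal T(f_1,f_2,f_3,f_4)=\langle f_1f_2f_3f_4\rangle-\langle f_1f_2\rangle\langle f_3f_4\rangle-\langle f_1f_3\rangle\langle f_2f_4\rangle-\langle f_1f_4\rangle\langle f_2f_3\rangle .$$
Its value on four copies of $L\psi_\alpha$ is $L^2/P_\alpha-3$. From now on $\gamma=1/250$.

**Lemma 3.** *At the last step, $\mathbb E\langle\mathcal T,\rho^{\otimes4}\mathcal T\rangle\prec\lambda^{2\gamma+4/75-4\epsilon_0}$.*

*Proof.* Start at the first step with $N\le N_{\rm I}:=\lambda^{-2/25}$. From then on $\vartheta\lesssim\lambda^{-\epsilon_0}N^{-1/2}$. At that step $C$ contains a near pair with probability $O(|C|^2K/L)=o(1)$. This event depends only on the order of removal, whereas the final $\rho$ depends only on $V$. We may therefore assume that there is no near pair, at the cost of a factor 2. Then $|\Gamma_{uw}|\lesssim\lambda\vartheta$ for distinct $u,w\in C$.

We also discard the process as soon as a bound of Lemma 2 fails. Since $\|\rho\|\lesssim L^2$, this has a negligible effect on the expectation.

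Write $g^+=g$ and $g^-=\bar g$. On matrices $Y$, define the linear maps
$$\mathsf pY=\big(\lambda^{-1}(g_u^a)^TYg_u^{a'}\big)_{u\in C;\ a,a'=\pm},\qquad\mathsf x_wY=\big(\rho^{1/2}Yg_w^a\big)_{a=\pm} .$$
Let $\mathsf y_wY$ be the part of $\mathsf pY$ with $u=w$. Put $R=\rho\otimes\rho$, $\Pi=\mathsf p^*\mathsf p$, $\mathfrak a=\log L$ and $\mathcal M=R+\mathfrak a\Pi$. The Lyapunov function is
$$\Phi=\langle\mathcal T,(\mathcal M\otimes\mathcal M)\mathcal T\rangle=F_0+2\mathfrak aF_1+\mathfrak a^2F_2,$$
where $F_i\ge0$ contains $i$ factors $\Pi$. At the last step $C$ is empty, and $\Phi=F_0$ is the quantity in the lemma.

As $\mathcal T$ is symmetric, only symmetric $Y$ matter in the following operator inequalities. Identity (3) gives $\sum_w\mathsf x_w^*\mathsf x_w\le2R$. Permuting the arguments of $\mathcal T$ in the first of the next relations, we have
$$\sum_w\|(\mathsf x_w\otimes\mathsf x_w)\mathcal T\|^2=\lambda^2F_1,\qquad\sum_w\|(\mathsf x_w\otimes\mathsf p)\mathcal T\|^2\le2F_1,\qquad\sum_w\|(\mathsf y_w\otimes\mathsf p)\mathcal T\|^2=F_2 . \tag{16}$$

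*One step.* By (10),
$$\Delta\rho=-\frac{\operatorname{Im}(\tau g_wg_w^T)}{\lambda m_2},\qquad\Delta g_u=-\tau\Gamma_{uw}g_w .$$
The component $u=w$ of $\mathsf pY$ is deleted. Each component with $u\ne w$ changes by
$$-\lambda^{-1}\Big[(\tau\Gamma_{uw})^a(g_w^a)^TYg_u^{a'}+(\tau\Gamma_{uw})^{a'}(g_u^a)^TYg_w^{a'}\Big]+(\tau\Gamma_{uw})^a(\tau\Gamma_{uw})^{a'}(\mathsf y_wY)^{aa'} . \tag{17}$$
By (3), this array has norm $O(\vartheta\|\mathsf x_wY\|)$. Consequently, omitting the subscript $w$,
$$\Delta\mathcal M=\lambda^{-1}\mathsf x^*U_1\mathsf x+\mathsf y^*U_2\mathsf y-\mathfrak a\,\mathsf y^*\mathsf y+\mathfrak a\vartheta(\mathsf p^*U_3\mathsf x+\text{h.c.})+\mathfrak a\vartheta^2\mathsf x^*U_4\mathsf x . \tag{18}$$
All $U_i$ have norm $O(1)$. The operators $U_1$ and $U_2$ are homogeneous in $(\tau,\bar\tau)$, of degrees one and two.

*The mean increment of $\mathcal M$.* The first, second and last terms of (18) contribute at most $C\vartheta R+C\Pi+C\mathfrak a\vartheta^2R$ to $\mathcal L\mathcal M$. The third contributes $-\mathfrak a\Pi$.

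For the fourth term, average (17) and sum over $w$. The part linear in $\tau$ has squared norm $O(\vartheta^2\langle Y,RY\rangle)$, by (11) and the Cauchy–Schwarz inequality in $w$. Up to an operator of norm $O(\lambda)$, the quadratic part applies $S$ to the components of $\mathsf pY$ with $a\ne a'$, and $\Gamma\circ\Gamma$ or its conjugate to the others.

By Lemma 2, this operator differs from $\nu J$ by $\prec\vartheta$. Here $\nu=|C|/n$, and $J$ projects onto arrays that are constant in $u$ and supported on $a\ne a'$. Thus
$$\mathcal L\mathcal M\le\frac C{\mathfrak a}\mathcal M+\mathfrak a\,\mathsf p^*(2\nu J-1)\mathsf p . \tag{19}$$

*The quadratic term.* We have
$$\mathcal L\Phi=2\langle\mathcal T,(\mathcal L\mathcal M\otimes\mathcal M)\mathcal T\rangle+\sum_w\mathbb E\langle\mathcal T,(\Delta\mathcal M\otimes\Delta\mathcal M)\mathcal T\rangle .$$
Put $X=(\mathsf p\otimes\mathsf p)\mathcal T$. Let $J_1,J_2$ be $J$ acting on the two factors, and let $J_{\rm d}$ project onto the components with equal site indices. Number the five terms of (18) in order. Using (11), (16) and the Cauchy–Schwarz inequality, their products in the last sum are bounded as follows.

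- The product $1\times1$ is $O(F_1)$.
- The product $1\times2$ is $O(F_1)$, because cubic moments of $\tau$ are $O(\lambda)$.
- The product $1\times3$ is $O(\mathfrak a\vartheta F_1)$, because $\mathbb E\tau=O(\lambda\vartheta)$.
- The products $2\times2$ and $2\times3$ are $O(\mathfrak aF_2)$.
- The product $3\times3$ equals $\mathfrak a^2\|J_{\rm d}X\|^2$.
- The part of $4\times4$ pairing $\mathsf p\otimes\mathsf p$ with $\mathsf x_w\otimes\mathsf x_w$ is $O(\mathfrak a^2\vartheta^2\sqrt{NF_1F_2})$.
- All other products are $O(\mathfrak a^2\vartheta(F_1+F_2))$.

Both $\vartheta$ and $\vartheta^2\sqrt N$ are bounded by a positive power of $\lambda$. Together with (19), this gives
$$\mathcal L\Phi\le\frac C{\mathfrak a}\Phi+2\mathfrak a(2\nu-1)F_1+\mathfrak a^2\big\langle X,(2\nu J_1+2\nu J_2-2+J_{\rm d})X\big\rangle .$$
Now $J_1+J_2\le1+J_1J_2$. Also $\|J_{\rm d}J_1J_2\|\le|C|^{-1/2}$, which implies $\|J_{\rm d}+2\nu J_1J_2\|\le\max(1,2\nu)+\sqrt{2/n}$. We obtain two bounds:
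$$\mathcal L\Phi\le(1+C/\mathfrak a)\Phi+2\mathfrak a^2\|J_1J_2X\|^2, \tag{20}$$
$$\mathcal L\Phi\le(2\nu+C/\mathfrak a)\Phi . \tag{21}$$

*Integration.* The tensor $\mathcal T$ is a signed average of tensors $\delta_{x_1}\otimes\dots\otimes\delta_{x_4}$, of total mass 4, in which each $x_i$ is uniformly distributed. The matrix elements of $\Pi$ are at most $4\max_xq\lesssim\vartheta^2$. Those of $R$ are $O(\vartheta^2)$, except on a fraction $O(K^2/L^2)$ of the indices, where they are $O(1)$. At the starting step, therefore, $\Phi\prec\lambda^{-4\epsilon_0}N_{\rm I}^{-2}$.

We use (20) until $N$ reaches $N_{\rm II}=N_{\rm I}^{1/3}$. With $\Theta=\operatorname{Re}\sum_{u\in C}g_ug_u^*$, its source term is
$$\|J_1J_2X\|^2=\frac4{(\lambda^2|C|)^2}\Big[\langle\Theta_{xx}^2\rangle-\langle\Theta_{xx}\rangle^2-2L^{-4}\sum_{x,y}\Theta_{xy}^2\Big]^2 .$$
The entries of $\Theta$ are bounded. For $x,y$ not near $\partial$, (3) gives $\Theta_{xy}=\rho_{xy}+O(\lambda^{-\gamma}\vartheta^2)=\rho_{xy}+O(\vartheta)$ in this range of $N$. By Lemmas 1 and 2 the bracket is $O(\vartheta^2)$, so the source is $O(\lambda^{-4\epsilon_0}N^{-4})$.

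Each step of (20) multiplies $\mathbb E\Phi$ by $1+(1+C/\mathfrak a)/|C|$. The terms $C/\mathfrak a$ produce only a bounded factor overall. At $N=N_{\rm II}$ we therefore have
$$\mathbb E\Phi\prec\lambda^{-4\epsilon_0}\big[(N_{\rm I}N_{\rm II})^{-1}+N_{\rm II}^{-4}\big].$$
For the remaining steps use (21). Since $\nu/|C|=1/n$, the expectation grows by at most $C(N_{\rm II}\lambda^\gamma)^2$. Finally, $N_{\rm II}/N_{\rm I}=N_{\rm II}^{-2}=\lambda^{4/75}$. ∎

Part (b) is now immediate. The tensors $\psi_\alpha^{\otimes4}$ are orthonormal, so (15) gives w.o.p.
$$\sum_{|E_\alpha-E|\le\eta}\Big(\frac{L^2}{P_\alpha}-3\Big)^2\le\big\langle\mathcal T,(L^2Q_E)^{\otimes4}\mathcal T\big\rangle\prec\lambda^{-8\gamma}\langle\mathcal T,\rho^{\otimes4}\mathcal T\rangle .$$
The left side is always $O(L^6)$, so the exceptional event is negligible. We apply Lemma 3, note that $4/75-6\gamma-4\epsilon_0>1/40$, and sum over $O(L^2)$ windows.

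By interlacing, the counting functions of $H$ and $H_0$ differ by at most $4L$. The fraction of levels outside $I$ can thus be made arbitrarily small by enlarging $I$. Since $0<P_\alpha\le L^2$, part (b) implies $\mathbb E\,L^{-2}\sum_\alpha(P_\alpha/L^2-1/3)^2\to0$. This proves the two limits in (c).

The lower bound in (c) comes from the quasi-ideal states at the band edge that were observed in Ref. [1]. For each integer $t\le L^{1-\epsilon}$, consider the cell $-4+(\pi/\ell)^2[t-\frac12,t+\frac12]$. Since $e_k=-4+|k|^2+O(|k|^4)$, it contains exactly the clean levels with $|\ell k/\pi|^2=t$. By the divisor bound their number $r$ is at most $L^{o(1)}$.

For $E$ in this cell, let $R'$ be the clean resolvent with these levels omitted. The term excluded from (6) is now $O(t/L)$. Together with the divisor bound, this gives
$$\big\|B^{1/2}|R'|^{1/2}\big\|^2\lesssim\log L,\qquad\langle\delta_x,|R'|\delta_x\rangle\le L^{o(1)} .$$
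At the endpoints of the cell, the first bound also holds for the full resolvent. As $W\log L\to0$, no level of $H_0+sV$ crosses an endpoint for $0\le s\le1$. The cells therefore contain $\gtrsim L^{1-\epsilon}$ levels of $H$ in total.

Write one of the corresponding states as $\psi=\psi_0-R'V\psi$, where $\psi_0$ is its projection onto the omitted levels. The two bounds give
$$\|B^{1/2}\psi\|\le2\|B^{1/2}\psi_0\|\lesssim(rt/L^3)^{1/2},\qquad\|\psi-\psi_0\|_\infty\le L^{-1-\epsilon/2+o(1)} .$$
The function $\ell\psi_0$ is a sum of $4r$ plane waves, with coefficients $c_k$ and with small wavevectors lying on one circle. A nonzero vector is a sum of two points of a circle in at most one way, up to order. As in Ref. [13], this gives
$$\ell^2\sum_x\psi_0(x)^4=3\Big(\sum|c_k|^2\Big)^2-3\sum|c_k|^4\le3\Big(1-\frac1{4r}\Big).$$
All these states therefore have $P_\alpha/L^2\ge1/3+L^{-o(1)}$.

On the other hand, (b) shows that with probability tending to one, $\gtrsim L^2$ states have $|P_\alpha/L^2-1/3|\le W^{1/100}$. The two populations force $\sigma^2\ge L^{3-\epsilon-o(1)}$. Since $P\le L^2$, this completes the proof of (c).

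In summary, polynomially weak disorder on the boundary alone delocalizes every eigenstate of the square cluster away from the center and edges of the band. It also gives almost every state the GOE participation ratio. Fluctuations are much larger than for random matrices, as Ref. [1] argued, but in this regime they vanish as the cluster grows. The proof applies unchanged to any bounded symmetric distribution of the boundary levels, including a two-valued one. The extension to fixed $W$, the exact decay exponent of $\sigma/P$, and the level statistics are not settled here.

---

[1] E. Cuevas, E. Louis and J. A. Vergés, Phys. Rev. Lett. **77**, 1970 (1996); chao-dyn/9607021.

[2] E. Louis *et al.*, Phys. Rev. B **56**, 2120 (1997).

[3] Ya. M. Blanter, A. D. Mirlin and B. A. Muzykantskii, cond-mat/9802169 and cond-mat/0011498.

[4] A. Black, R. Drogin and F. Hernández, arXiv:2506.06468.

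[5] F. Yang and J. Yin, arXiv:2612.36895. Section 1.2 there describes the contribution of the OpenAI preprints.

[6] P. von Soosten and S. Warzel, Lett. Math. Phys. **109**, 905 (2019); H.-T. Yau and J. Yin, arXiv:2501.01718.

[7] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), Sec. 7.7.

[8] A. Zygmund, *Trigonometric Series* (Cambridge University Press, 1959), Ch. V, Sec. 4.

[9] F. L. Nazarov, St. Petersburg Math. J. **5**, 663 (1994).

[10] R. A. Horn and C. R. Johnson, *Topics in Matrix Analysis* (Cambridge University Press, 1991), Sec. 5.5.

[11] J. A. Tropp, Electron. Commun. Probab. **16**, 262 (2011).

[12] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963).

[13] A. Zygmund, Studia Math. **50**, 189 (1974).
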